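\documentclass[prd,aps,onecolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\def\Q{{\cal Q}}
\def\W{{\cal W}}
\def\D{{\cal D}}
\def\I{{\cal I}}
\def\P{{\cal P}}

\begin{document}
\title{Self-force-informed effective-one-body dynamics\\
for large-mass-ratio inspirals at arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective-one-body (EOB) models of eccentric, large-mass-ratio inspirals encode the conservative gravitational self-force (GSF) in three potentials $(A,\bar D,Q)$, with $Q$ truncated at fourth order in the radial momentum $p_r$. We remove this truncation for nonspinning binaries, at linear order in the symmetric mass ratio. (i) We derive one closed formula for the strong-field coefficient of every power of $p_r$ in terms of the GSF redshift. Only its first three cases were known. (ii) Under the usual assumption that the regularized multipole sum can be treated term by term, we show that late-time tails make these coefficients singular. The $p_r^4$ potential has a simple pole at the last stable orbit, whose residue we compute exactly, and the higher potentials diverge on a dense set of resonant radii outside it. Adding powers of $p_r$ therefore cannot give an exact model. (iii) We construct an EOB Hamiltonian with $Q=0$ that is free of these divergences and reproduces the first-order GSF radial action of every stable bound orbit.
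\end{abstract}

\maketitle

\section{Introduction}

Compact objects spiralling into massive black holes are expected to reach the band of LISA on eccentric orbits, and to complete many cycles close to the last stable orbit (LSO). Their waveforms depend on the conservative dynamics at first order in the gravitational self-force (1SF). For bound orbits this dynamics is fixed by one function, the correction $z_1$ to the averaged redshift~\cite{BarackSago,LeTiec,Fujita}. For a Schwarzschild primary, $z_1$ is known numerically in the strong field~\cite{Trestini}, and analytically to tenth post-Newtonian (10PN) order and twentieth order in the eccentricity~\cite{Munna}.

The effective-one-body (EOB) formalism~\cite{BD} turns such information into a local Hamiltonian. In the Damour--Jaranowski--Sch\"afer (DJS) gauge~\cite{DJS00,DJS15}, the 1SF part of the Hamiltonian consists of the potentials $a$, $\bar d$, $q_4$, $q_6,\dots$, which multiply increasing powers of $p_r^2$. Le Tiec~\cite{LeTiec} expressed the first three through $z_1$. These were computed numerically in Refs.~\cite{Akcay12,AvdM} and to high PN order in Ref.~\cite{BDG16}. Nagar and Albanesi~\cite{NA} resummed the three PN series, corrected them with fits to the numerical data, and inserted them in {\tt TEOBResumS-DALI}. Their model was developed further in Ref.~\cite{Albertini}.

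This construction has two limitations. It is 1SF accurate only through fourth order in the eccentricity. It also continues $\bar d$ and $q_4$ smoothly through the LSO, where the data end. To our knowledge, $q_6$ and its successors have been obtained only within weak-field expansions, mostly by matching order by order~\cite{DJS15,BDG16,Pratten}. Other gauges have been used to include GSF information for quasicircular orbits~\cite{Antonelli,Leather}. The action-angle Hamiltonian~\cite{Fujita,Trestini} holds at any eccentricity, but its 1SF term has unbounded derivatives at the LSO.

Here we address both limitations. We solve the matching problem to all orders in $p_r$, Eq.~\eqref{eq:cn}. We use the solution to find the singularities of the potentials, Eqs.~\eqref{eq:dLSO}--\eqref{eq:q6LSO} and \eqref{eq:res}. We then give a Hamiltonian, Eqs.~\eqref{eq:Hnew}--\eqref{eq:D}, that needs neither a truncation in eccentricity nor an extrapolation of $\bar d$ and $q_4$. As with the GSF inputs of Ref.~\cite{NA}, all results refer to the nonspinning conservative sector.

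Section~\ref{sec:eob} contains the derivations, Sec.~\ref{sec:ex} an example and Sec.~\ref{sec:end} the conclusions. Two technical steps are given in the appendixes. We set $G=c=1$.

\section{Effective-one-body dynamics from the redshift}
\label{sec:eob}

Let $m_1\gg m_2$, $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. We use mass-reduced variables, with $u=1/r$, effective energy $E$ and angular momentum $L$, and write $\Lambda=L^2$ and $f=1-2u$. The real Hamiltonian is $H=M\sqrt{1+2\nu(E-1)}$, where
\be
-\frac{E^2}{A}+A\bar D\,p_r^2+\Lambda u^2+1+Q=0 .
\ee
At linear order in $\nu$,
\be
A=f+\nu a(u),\qquad \bar D=1+\nu\bar d(u),\qquad Q=\nu\sum_{n\ge2}q_{2n}(u)\,p_r^{2n}.
\ee
With $y=fp_r$, the mass shell becomes $y^2=E^2-f-\Lambda u^2f-\nu f\Q$, where
\be
\label{eq:Q}
\Q=\frac{a\,(E^2+y^2)}{f^2}+\frac{\bar d\,y^2}{f}+\sum_{n\ge2}\frac{q_{2n}}{f^{2n}}\,y^{2n}.
\ee
On a Schwarzschild geodesic $y=dr/d\tau$, and
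\be
\label{eq:geo}
\frac{dy}{d\tau}=u^3(1-3u)\left[\Lambda-\Lambda_c(u)\right],\qquad
\Lambda_c=\frac{1}{u(1-3u)},\qquad E_c^2=\frac{f^2}{1-3u},
\ee
where the subscript $c$ denotes circular-orbit values.

Let us first recall the matching condition~\cite{LeTiec}. The term $\Q$ shifts the radial action by $-(\nu/4\pi)\oint\Q\,d\tau$, where the integral covers one radial period of the geodesic. At fixed actions it therefore shifts $E$ by $\nu\,\delta E$, with $\delta E=\oint\Q\,d\tau/(2T_r)$ and $T_r$ the period in coordinate time. Expanding $H$ gives
\be
H=m_1+m_2E+\frac{m_2^2}{m_1}\left[\delta E-\frac{E^2-1}{2}\right],
\ee
where $E$ is now the geodesic energy. In GSF theory the square bracket equals $z_1/2$~\cite{Fujita,Trestini}. Here $(m_2/m_1)z_1$ is the correction to the averaged redshift at fixed $m_1\Omega_r$ and $m_1\Omega_\varphi$. The two descriptions agree if and only if
\be
\label{eq:match}
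\oint\Q\,d\tau=\W(E^2,\Lambda)\equiv T_r\,(z_1+E^2-1).
\ee

For any function $g(u,\Lambda)$, integrating $d(g\,y^{2n+1})/d\tau$ over a period gives
\be
\label{eq:ibp}
(2n+1)\oint g\,u^3(1-3u)(\Lambda-\Lambda_c)\,y^{2n}\,d\tau=\oint u^2\,\partial_ug\;y^{2n+2}\,d\tau .
\ee
We insert $E^2=y^2+E_c^2+u^2f(\Lambda-\Lambda_c)$ in Eq.~\eqref{eq:Q} and apply this identity. Under the integral, $\Q$ can then be replaced by $\sum_{n\ge0}c_n(u)y^{2n}$, with
\be
\label{eq:dict}
c_0=\frac{a}{1-3u},\qquad
c_1=\frac{\bar d}{f}+\frac{2a}{f^2}+u^2\frac{d}{du}\frac{a}{uf(1-3u)},\qquad
c_n=\frac{q_{2n}}{f^{2n}}\quad(n\ge2).
\ee
For $n\ge2$, $c_n$ is the coefficient to use when $Q$ is written in the tortoise momentum.

\subsection{Closed form of the potentials}
\label{sec:closed}

We label a bound orbit by $(w,\Delta)$, where $\Lambda=\Lambda_c(w)$ with $0<w<1/6$, and $\Delta=E^2-E_c^2(w)$. Let $\W^{(k)}(w)$ be the $k$th derivative of $\W$ with respect to $E^2$, at fixed $\Lambda$ and at $\Delta=0$. Our first result is that Eq.~\eqref{eq:match}, expanded in the eccentricity, has the unique solution
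\be
\label{eq:cn}
\boxed{\;c_n(u)=\frac{u^3(1-3u)}{2\pi}\,\frac{4^n\,n!}{(2n)!}\sum_{j=0}^{n}\frac{(-1)^j}{4^j\,j!}\,
\frac{\partial^{2j}}{\partial w^{2j}}\Big[G_j(u,w)\,\W^{(n-j)}(w)\Big]_{w=u}\;}
\ee
with
\be
G_j(u,w)=\frac{(1-6w)\,[w(1-3w)]^{j-3/2}}{(1-2u-4w)^{j+1/2}} .
\ee

The idea is geometric. In the plane with coordinates $X=u^2f$ and $Y=y^2+f$, each geodesic lies on the straight line $Y+\Lambda X=E^2$. Equation~\eqref{eq:match} is thus a Radon transform~\cite{Helgason}, and we invert it by integrating over the lines through a point. An Abel transform was used in a similar spirit in Ref.~\cite{BDG20}, for a single post-Minkowskian term. The derivation has three steps.

(i) {\it Reduction to one analytic term.} The integral $\oint c_ny^{2n}d\tau$ is $O(\Delta^n)$, and its leading coefficient is a nonzero multiple of $c_n(w)$. The system is triangular, so its solution is unique. At given $n$ and $u$, Eq.~\eqref{eq:cn} is linear and involves finitely many derivatives. It is therefore enough to show that it returns $\Q$ when $\Q=c(u)y^{2n}$ with $c$ analytic.

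(ii) {\it Integration over the lines through a point.} Fix $(u,y)$ with $y$ small. Let $\tilde u$ be the running inverse radius, $X=X(\tilde u)$ and $X_0=X(u)$. Along a geodesic, $(dr/d\tau)^2=\Delta-\alpha^2$, where
\be
\alpha(\tilde u,w)=(\tilde u-w)\sqrt{\frac{1-2\tilde u-4w}{w(1-3w)}} .
\ee
Set $\beta=\alpha(u,w)$. Then $(\alpha,\beta)$ are analytic coordinates near $\tilde u=w=u$, and the geodesics through $(u,y)$ are those with $\Delta=y^2+\beta^2$. Define $g$ and $\Phi$ by
\be
g=\frac{c(\tilde u)}{2\tilde u^3(1-3\tilde u)},\qquad g\,dX\wedge d\Lambda=\Phi(\alpha,\beta)\,d\alpha\wedge d\beta .
\ee
Since $c\,|dr|=g\,dX$, we have $\W\,d\Lambda/d\beta=2\int_{-\sqrt\Delta}^{\sqrt\Delta}\Phi\,(\Delta-\alpha^2)^{n-1/2}d\alpha$. This is analytic in $(\Delta,\beta)$. We integrate it between the two complex circular orbits $\beta=\pm iy$. With $\beta=i\beta'$,
\be
\label{eq:disc}
\frac1i\int_{\beta=-iy}^{\beta=iy}\W\,d\Lambda
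=2\iint_{\alpha^2+\beta'^2\le y^2}\Phi(\alpha,i\beta')\,(y^2-\alpha^2-\beta'^2)^{n-1/2}\,d\alpha\,d\beta' .
\ee
Introduce polar coordinates by $\alpha\pm\beta=\sqrt\sigma\,e^{\pm i\theta}$, so that $d\alpha\wedge d\beta=-\frac i2\,d\theta\wedge d\sigma$. The definition of $\alpha$ gives
\be
\sigma=\alpha^2-\beta^2=f(\tilde u)-f(u)+\Lambda\,(X-X_0),
\ee
and hence $dX\wedge d\sigma=(X-X_0)\,dX\wedge d\Lambda$. On a circle of fixed $\sigma$ it follows that
\be
-\frac i2\,\Phi\,d\theta=\frac{g\,dX}{X-X_0}.
\ee
The difference $X-X_0$ is $\alpha-\beta$ times a nonvanishing analytic function. So $X$ winds once clockwise around $X_0$, and Cauchy's theorem gives $\int_0^{2\pi}\Phi\,d\theta=4\pi g(X_0)$. The right-hand side of Eq.~\eqref{eq:disc} is then $4\pi g(X_0)\,y^{2n+1}/(n+\frac12)$. Differentiating, we obtain
\be
\label{eq:back}
\Q(u,y)=\frac{u^3(1-3u)}{4\pi i}\,\frac{\partial}{\partial y}\int_{\beta=-iy}^{\beta=iy}\W\big(y^2+f+\Lambda u^2f,\ \Lambda\big)\,d\Lambda .
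\ee

(iii) {\it Expansion in $y$.} Insert $\W=\sum_k\W^{(k)}(y^2+\beta^2)^k/k!$ in Eq.~\eqref{eq:back}. The coefficient of $\beta^{2j}$ in $\W^{(k)}d\Lambda/d\beta$ is the residue of $\W^{(k)}d\Lambda/\beta^{2j+1}$ at $w=u$. Because $d\Lambda_c/dw=-(1-6w)/[w(1-3w)]^2$, this residue is $\partial_w^{2j}[G_j\W^{(k)}]/(2j)!$. Odd powers of $\beta$ integrate to zero, while
\be
\int_{-iy}^{iy}\beta^{2j}(y^2+\beta^2)^k\,d\beta=i(-1)^j\,\frac{\Gamma(j+\frac12)\,k!}{\Gamma(j+k+\frac32)}\;y^{2j+2k+1}.
\ee
Collecting the terms with $j+k=n$ gives Eq.~\eqref{eq:cn}.

GSF data are usually given in terms of the inverse semilatus rectum $v$ and the eccentricity $e$. With $\eta=v^2e^2$ one has $1/\Lambda=v(1-3v)-\eta$ and $E^2=\Lambda v\,[(1-2v)^2-4\eta]$. The functions $\W^{(k)}$ are therefore obtained by applying
\be
\frac{\partial}{\partial E^2}\bigg|_\Lambda=\frac{v(1-3v)-\eta}{(1-6v)^2-4\eta}\,\big[\partial_v+(1-6v)\,\partial_\eta\big]
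\ee
$k$ times and setting $\eta=0$, $v=w$.

Let us compare with Ref.~\cite{LeTiec}. For $n=0$ we recover $a=\sqrt{1-3u}\,(z_1+E_c^2-1)$. Write $z_1=z^{(0)}+z^{(2)}e^2/2!+z^{(4)}e^4/4!+\dots$ and $x=1-6u$. For $n=1$, the coefficients of $z^{(0)\prime}$, $z^{(0)\prime\prime}$ and $z^{(2)}$ in $\bar d$ come out as
\be
\frac{2-\frac{51}{2}u+101u^2-132u^3}{x^2\sqrt{1-3u}},\qquad -\frac{uf\sqrt{1-3u}}{2x},\qquad \frac{f\sqrt{1-3u}}{u\,x}.
\ee
For $n=2$, the coefficients of $z^{(0)\prime\prime\prime\prime}$, $z^{(2)\prime\prime}$ and $z^{(4)}$ in $q_4$ are $f^4(1-3u)^{3/2}x^{-2}$ times $u^2/24$, $-1/6$ and $1/(9u^2)$. All six agree with Le Tiec's formulas, which are reproduced in Ref.~\cite{AvdM}. His redshift is defined at fixed $M\Omega$, but this affects only the terms that do not contain it. The first new case is
\be
q_6=\frac{4u^3(1-3u)f^6}{15\pi}\left[G_0\W^{(3)}-\frac{\partial_w^2(G_1\W^{(2)})}{4}+\frac{\partial_w^4(G_2\W^{(1)})}{32}-\frac{\partial_w^6(G_3\W^{(0)})}{384}\right]_{w=u}.
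\ee

\subsection{Strong-field behavior of the potentials}
\label{sec:sing}

The individual terms of Eq.~\eqref{eq:cn} have poles at the LSO. These cancel if the underlying dynamics is local in time (Appendix~\ref{app:reg}). The self-force, however, contains the late-time tail. We now show that the tail leaves true singularities wherever the frequency of a radiative mode goes to zero. In this subsection the unit of length is $m_1$.

\subsubsection{Low-frequency modes}

In the Regge--Wheeler gauge, $z_1$ is a regularized sum over multipoles $\ell$~\cite{Munna}. The $\ell=0,1$ terms and the regularization term are orbit averages of analytic functions of $(u,y,\Lambda)$. We call such averages {\it local}.

For $\ell\ge2$, let $h_{\mu\nu}[\psi]\propto e^{-i\omega t+im\varphi}$ be the vacuum perturbation built from a homogeneous solution $\psi$ of the master equation. The map from $\psi$ to $h_{\mu\nu}$ is polynomial in $\omega$~\cite{MP}. With $U^\mu$ the four-velocity and $t=\varphi=0$ at periastron, define
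\be
Z_{mk}[\psi]=\frac1{T_r}\oint h_{\mu\nu}[\psi]\,U^\mu U^\nu\,d\tau,\qquad \omega=m\Omega_\varphi-k\Omega_r .
\ee
The $\ell$ mode at the particle is a sum of outgoing solutions $h[\psi^{\rm up}]$, extended inward to the orbit~\cite{BOS,Munna}. The linearized Einstein operator is self-adjoint, and the orbit is symmetric under $(t,\varphi)\to(-t,-\varphi)$. The amplitude of each solution is therefore proportional to $Z_{mk}[\psi^{\rm in}]$, where $\psi^{\rm in}$ is ingoing at the horizon. For unit Wronskian,
\be
\label{eq:modes}
z_1^\ell={\rm Re}\sum_{m,k}N_{\ell m}\,Z_{mk}[\psi^{\rm up}]\,Z_{mk}[\psi^{\rm in}],
\ee
with nonzero constants $N_{\ell m}$. The harmonic $k$ first contributes at order $\Delta^{|k|}$.

We use the following known properties of the radial solutions~\cite{Leaver,MST,CO}. They are analytic in $\omega$ for real $\omega\neq0$. Near $\omega=0$ one can write $\psi^{\rm up}=\psi^{\rm reg}+\rho_\ell(\omega)\psi^{\rm in}$, where $\psi^{\rm reg}$ and $\psi^{\rm in}$ are analytic. The function $\rho_\ell$ has an expansion in powers of $\omega$ and $\log(-i\omega)$. Its first nonanalytic term is a nonzero multiple of $\omega^{2\ell+2}\log(-i\omega)$, which produces Price's $t^{-2\ell-3}$ tail. The leading nonanalytic part of a mode is thus
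\be
\label{eq:tail}
{\cal N}_{\ell m}\,\omega^{2\ell+2}\log|\omega|\;\big|Z_{mk}[\psi^{\rm static}]\big|^2,
\ee
where ${\cal N}_{\ell m}\neq0$ does not depend on the orbit. Corrections carry at least one more power of $\omega$, and possibly more logarithms.

The static solutions that are regular at the horizon are also known~\cite{RW}. In even parity, $h_{tt}=f\,{\sf H}\,Y_{\ell m}$, $h_{rr}={\sf H}\,Y_{\ell m}/f$ and $h_{AB}=r^2{\sf K}\,Y_{\ell m}\Omega_{AB}$. Here ${\sf H}=r(r-2)P_\ell''(r-1)$ and ${\sf K}={\sf H}+2P_\ell'(r-1)$, with $P_\ell$ the Legendre polynomial. Eliminating $y^2$ with the mass shell gives $r^2h_{\mu\nu}U^\mu U^\nu=Y_{\ell m}\P_\ell(r)$, where
\be
\label{eq:P}
\P_\ell(r)=r^3\big[(2E^2-1)r+2\big]P_\ell''(r-1)+2\Lambda P_\ell'(r-1).
\ee
For the odd-parity mode $(\ell,m)=(2,1)$ one has $h_{t\varphi}\propto r^3fe^{i\varphi}$ on the equator, so that $\P$ is replaced by $r^3$.

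We make one assumption, which we do not prove. We assume that the regularized sum over $\ell$ can be expanded in the eccentricity and differentiated term by term, up to and including the LSO. In particular, multipoles that are individually regular at some radius have a regular sum there. The same exchange of limits is used, and tested numerically, in Ref.~\cite{AvdM}. Without this assumption, the singular behavior derived below holds for every partial sum that contains the relevant multipole.

\subsubsection{The last stable orbit}

Let $\lambda=1-6w$ and $x=1-6u$. For small $\lambda$, Eq.~\eqref{eq:geo} reduces to
\be
\label{eq:cubic}
x''=\lambda^2-x^2,\qquad x'=\sqrt6\,y,
\ee
where a prime now denotes $6^{3/2}d/d\tau$. Thus $x\sim\lambda$, $y\sim\lambda^{3/2}$ and $\Omega_r\sim\lambda^{1/2}$.

We say that a function of the orbit has {\it weight} $\gamma$ if its expansion is $\sum_k\phi_k(\lambda)(\Delta/\lambda^3)^k$, with all $(\lambda\partial_\lambda)^j\phi_k=O(\lambda^\gamma)$ up to powers of $\log\lambda$. Note that $T_r$ has weight $-1/2$ and that $1-2u-4w=(x+2\lambda)/3$. Equation~\eqref{eq:cn} then gives a counting rule: a term of weight $\gamma$ in $z_1$ contributes
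\be
\label{eq:count}
(x\partial_x)^jc_n=O(x^{\gamma-3n})
\ee
for all $j$, up to logarithms.

Appendix~\ref{app:reg} shows that the modes with $m\ne0$, and the analytic parts of those with $m=0$, give potentials that are smooth at $x=0$. Only the nonanalytic parts with $m=0$ and $k\neq0$ remain. For these, $\omega$ has weight $1/2$. The amplitude $Z_{0k}$ has weight $1$, because only the varying part of the integrand contributes to it. The term \eqref{eq:tail} therefore has weight $\ell+3$. The quadrupole dominates with weight $5$, and all corrections have weight at least $11/2$.

By Eq.~\eqref{eq:P}, the quadrupole amplitude is proportional to the Fourier coefficient $\I_k$, in coordinate time, of
\be
\I=\frac{f}{E}\left\{r\big[(2E^2-1)r+2\big]+\frac{2\Lambda(r-1)}{r^2}\right\}.
\ee
This tends to $r^2$ in the weak field. Since ${\cal N}_{20}$ does not depend on the orbit, we can read it from the 4PN tail Hamiltonian~\cite{DJS14}. The averaged logarithmic part of that Hamiltonian is $\frac25\sum_\omega\omega^6\log|\omega|\,|I_{ij}(\omega)|^2$, with $I_{ij}=m_2r^2n^{\langle ij\rangle}$. The $m=0$ part of $n^{\langle ij\rangle}$ has squared norm $1/6$, and the Hamiltonian equals $m_2^2z_1/2$. Hence
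\be
\label{eq:ztail}
z_1^{\rm tail}=\frac2{15}\sum_{k\ne0}(k\Omega_r)^6\log|k\Omega_r|\;|\I_k|^2 .
\ee

At the LSO, $r=6$, $E^2=8/9$, $\Lambda=12$ and $dt/d\tau=\sqrt2$. There $\partial_r\I=29/(3E)$, so that $(\partial_r\I)^2=841/8$. To leading order $\I_k=6\,(\partial_r\I)\,x_k$ and $\Omega_r=\varpi/\sqrt{432}$, where $x_k$ and $\varpi$ are the Fourier coefficients and the frequency of the oscillator \eqref{eq:cubic}. Let $\langle\cdot\rangle$ be the average over proper time, and define
\be
\label{eq:S}
S_s=\sum_{k\ne0}|k\varpi|^{2s}|x_k|^2,\qquad
\kappa=\frac{841\sqrt2}{5\cdot6^8}\simeq1.416\times10^{-4}.
\ee
Up to local terms and terms of higher weight, Eqs.~\eqref{eq:match} and \eqref{eq:ztail} give
\be
\langle\Q\rangle=\sqrt2\,z_1^{\rm tail}=\frac{\kappa}{32}\,\partial_sS_s\big|_{s=3}.
\ee

By scaling, the potentials that reproduce $S_s$ have the form
\be
\label{eq:bn}
S_s=\Big\langle\sum_{n\ge1}b_n(s)\,(2x)^{s+2-3n}\,x'^{\,2n}\Big\rangle .
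\ee
Appendix~\ref{app:b} computes the $b_n$ from Eq.~\eqref{eq:cn}. One finds $b_1=1$. For $n\ge2$ one has $b_n(3)=0$, because $S_3=\langle x'''^{\,2}\rangle=\langle4x^2x'^{\,2}\rangle$. With $x'^{\,2}=\frac83p_r^2$ at the LSO, we arrive at our second result. As $x=1-6u\to0^+$,
\begin{align}
\label{eq:dLSO}
\bar d&=\text{smooth}+\frac\kappa2\,x^2\log x+O(x^{5/2}),\\
\label{eq:qLSO}
q_{2n}&=\frac{\kappa}{3^n}\,\frac{db_n}{ds}\bigg|_{s=3}\,x^{5-3n}+O(x^{11/2-3n})\qquad(n\ge2),
\end{align}
where the error terms hold up to powers of $\log x$. The first two cases of Eq.~\eqref{eq:qLSO} are
\begin{align}
\label{eq:q4LSO}
q_4&\simeq\frac{2\kappa}{243}\,\frac{64\log2-33}{1-6u}\simeq\frac{1.324\times10^{-5}}{1-6u},\\
\label{eq:q6LSO}
q_6&\simeq\frac{\kappa}{27}\left(\frac{81}{80}\log3-\frac{256}{81}\log2+\frac{433}{540}\right)\frac1{(1-6u)^4}
\simeq-\frac{1.45\times10^{-6}}{(1-6u)^4}.
\end{align}
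The leading coefficient in Eq.~\eqref{eq:qLSO} is nonzero for every prime $n$ (Appendix~\ref{app:b}), so the orders of the poles are unbounded.

\subsubsection{Resonant radii}

Mode frequencies also vanish outside the LSO. For coprime integers $0<m<k$, the circular-orbit value $\omega=w^{3/2}(m-k\sqrt{1-6w})$ has a simple zero at
\be
u_{mk}=\frac16\left(1-\frac{m^2}{k^2}\right).
\ee
The lowest radiative multipole with this $m$ is $\ell=\max(m,2)$. By Eq.~\eqref{eq:tail}, it contributes $C\,\Delta^k\omega^{2\ell+2}\log|\omega|$ to $\W$ at leading order.

Let us show that $C\ne0$. At resonance the static amplitude is proportional to $\oint\P(r)\,e^{im\varphi}d\varphi$. This is the $k$th harmonic of $\P(r)$ in the radial angle $\theta=m\varphi/k$. At lowest order in the amplitude, that harmonic involves only the powers of one complex amplitude $\zeta\propto\sqrt\Delta\,e^{-i\theta}$, and not its conjugate. These powers by themselves solve the orbit equation $d^2u/d\varphi^2=1/\Lambda-u+3u^2$. Substitution verifies that the solution is
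\be
u=w-\frac{2(1-6w)\,\zeta}{(1-\zeta)^2}.
\ee
All the Taylor coefficients of $r-1/w$ in $\zeta$ are therefore positive. Next, $2E^2>1$ and all zeros of $P_\ell'$ and $P_\ell''$ lie in $(-1,1)$. So the polynomial $\P$ has positive coefficients in $r-1/w$, and the same is true of $r^3$. The coefficient of $\zeta^k$ in $\P(r)$ is thus positive, and $C\neq0$.

Now apply Eq.~\eqref{eq:cn} for $n\ge k$. In the term labelled by $j$, the factor $\omega^{2\ell+2}\log|\omega|$ is differentiated at most $n-j-k$ times with respect to $E^2$ and $2j$ times with respect to $w$. The total is largest for $j=n-k$, and only for that value. Higher multipoles carry more powers of $\omega$. The multiples of $(m,k)$ carry at least as many powers and are differentiated fewer times. Nothing can cancel the leading term, so the leading nonanalytic part of the potential is
\be
\label{eq:res}
q_{2n}^{\rm tail}\simeq C_n\,\frac{d^{\,2(n-k)}}{du^{2(n-k)}}\Big[(u-u_{mk})^{2\ell+2}\log|u-u_{mk}|\Big],\qquad C_n\neq0 .
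\ee
The potential diverges logarithmically for $n=k+\ell+1$. For larger $n$ it has a pole of order $2(n-k-\ell-1)$. Table~\ref{tab:res} lists the first cases. Already $q_4$ is not analytic at $r=8$.

\begin{table}[t]
\caption{\label{tab:res}Lowest resonances, and the first potential that diverges at each.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$(m,k)$ & $(1,2)$ & $(1,3)$ & $(2,3)$ & $(1,4)$ & $(3,4)$\\
\hline
radius & $8$ & $27/4$ & $54/5$ & $32/5$ & $96/7$\\
potential & $q_{10}$ & $q_{12}$ & $q_{12}$ & $q_{14}$ & $q_{16}$
\end{tabular}
\end{ruledtabular}
\end{table}

The points $u_{mk}$ are dense in $(0,1/6)$. On every interval of radii, therefore, some $q_{2n}$ is unbounded. It follows that no DJS Hamiltonian that is smooth near a stable circular orbit can reproduce the 1SF dynamics exactly there.

\subsection{A Hamiltonian valid at any eccentricity}
\label{sec:new}

The redshift itself is only mildly nonanalytic. The divergences are produced by the derivatives in Eq.~\eqref{eq:cn}, and they can be avoided by a change of gauge. We borrow from the energy gauge~\cite{Damour18,Antonelli} the idea of letting a potential depend on the Schwarzschild Hamiltonian $H_S=[y^2+f(1+\Lambda u^2)]^{1/2}$. We keep $A=f+\nu a(u)$, set $Q=0$, and take
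\be
\label{eq:Hnew}
\hat H_{\rm eff}^2=A\,(1+\Lambda u^2)+A^2\bar D\,p_r^2,\qquad \bar D=1+\nu\,u^2f\,\D(H_S,L),
\ee
where
\be
\label{eq:D}
\boxed{\;\D(E,L)=\frac{T_r\,(z_1+E^2-1)-\oint a\,(E^2+y^2)f^{-2}\,d\tau}{\oint u^2y^2\,d\tau}\;}
\ee
and the integrals are taken on the geodesic $(E,L)$. This Hamiltonian has the following properties.

\begin{itemize}
\item[(i)] {\it It is exact at 1SF order for all stable bound orbits.} Here $\Q=a(E^2+y^2)/f^2+u^2y^2\D$, and $\D$ is constant along a geodesic. Equation~\eqref{eq:match} then holds identically. The error is $O(\nu^2)$, whereas a Hamiltonian truncated at $p_r^4$ has an error $O(\nu e^6)$.

\item[(ii)] {\it It uses only bound-orbit redshift data and $a(u)$.} The periastron of a bound geodesic has $u<1/4$, where $a(u)$ is known~\cite{Akcay12}. The function $\D$ involves no derivatives of $z_1$ and no values of $\bar d$ or $q_4$ inside the LSO. As $\Delta\to0$ it tends to $\bar d/(u^2f)$, evaluated at $u=w$.

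\item[(iii)] {\it It is regular at the resonances.} The denominator of Eq.~\eqref{eq:D} is $\Delta$ times a positive analytic function. The singular part of a resonant mode thus enters $\D$ as $\Delta^{k-1}\omega^{2\ell+2}\log|\omega|$, with $k\geq2$ and $\ell\ge2$. This is five times continuously differentiable.

\item[(iv)] {\it It is finite at the LSO, to every order in $\Delta/\lambda^3$.} Order by order, the numerator equals $\oint(\bar d\,y^2/f+\sum_{n\ge2}c_ny^{2n})\,d\tau$. On the orbit, $y^2$ has weight $3$ and $\bar d-\bar d(1/6)$ has weight $1$. By Eq.~\eqref{eq:qLSO}, each $c_ny^{2n}$ has weight at least $5$. Hence $\D-54\,\bar d(1/6)$ has weight $1$, and its product with $y^2$ has weight $4$. Derivatives with respect to $r$, $p_r$ and $L$ lower the weight by at most $1$, $3/2$ and $2$. This part of the Hamiltonian therefore gives terms in Hamilton's equations that vanish at the LSO.
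\end{itemize}

Property (iv) depends on keeping $a(u)$ as a function of the radius. If it too is averaged over the orbit, as in action-angle variables, the Hamiltonian contains a term of weight $1$. The derivative of that term with respect to the radial action, which has weight $5/2$, is unbounded.

\section{An illustrative example}
\label{sec:ex}

Let us first evaluate $\D$ in the weak field. At 3PN order, $\bar d=6u^2+52u^3$ and $q_4=8u^2$~\cite{DJS00}. Then $\D$ is the average of $6+64u+8y^2$ with the measure $y\,du$. On a Kepler ellipse this measure gives $u\to v$ and $y^2\to\frac34ve^2$. For every $e<1$,
\be
\D=6+(64+6e^2)\,v+\dots=6+6\,(E^2-1)+\frac{70}{L^2}+\dots
\ee

Next consider the geodesic with semilatus rectum $8.68$ and $e=0.5$. This is the nonspinning counterpart of the example in Ref.~\cite{NA}. It is stable, and its radius ranges from $5.79$ to $17.36$, so it crosses $r=6$ with $p_r\ne0$. By Eq.~\eqref{eq:q4LSO}, the exact term $q_4p_r^4$ is not integrable along this orbit. A smooth fit to $q_4$ gives a finite answer only because it departs from the exact potential near $r=6$. Adding $q_6$ makes the divergence stronger. The orbit also crosses all the radii of Table~\ref{tab:res}. By contrast, Eq.~\eqref{eq:D} requires only the redshift of this orbit and two nonsingular quadratures.

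The singular terms are numerically small, and they are consistent with the published fits. At the innermost data point of Ref.~\cite{AvdM}, $x=1/200$, the pole contributes $2.6\times10^{-3}$ to $q_4$. Equation~\eqref{eq:dLSO} corresponds to a term $2.5\times10^{-5}\,x^3\log x$ in $z^{(2)}$. The Laurent fit of Ref.~\cite{AvdM} contains no logarithm, but its $x^3$ coefficient has a quoted uncertainty of $3\times10^{-4}$.

\section{Conclusions and future directions}
\label{sec:end}

We have extended the GSF-informed EOB dynamics of Ref.~\cite{NA} from fourth order in the eccentricity to all orders. Equation~\eqref{eq:cn} gives every DJS potential in terms of the redshift. It shows that these potentials are singular at the LSO and at the resonant radii, so that a resummation of $q_4$ valid up to the LSO must contain the pole \eqref{eq:q4LSO}. The Hamiltonian \eqref{eq:Hnew} avoids these divergences and is exact at 1SF order for stable bound orbits. Several points remain open.
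\begin{enumerate}
\item[(i)] The singularities of the full multipole sum, and properties (iii) and (iv) of Sec.~\ref{sec:new}, rely on the term-by-term assumption of Sec.~\ref{sec:sing}. Equation~\eqref{eq:cn} and the exactness of Eq.~\eqref{eq:Hnew} do not. For composite $n$, we have shown only that the pole of $q_{2n}$ at the LSO has order at most $3n-5$.
\item[(ii)] We have not determined the behavior of $\D$ on the separatrix. Suppose that $z_1$ approaches its value on the unstable circular orbit with corrections $O(1/T_r)$. The divergences of the two terms in the numerator of Eq.~\eqref{eq:D} then cancel, and $\D$ stays bounded. The $O(\nu)$ layer around the separatrix and the plunge require an extension of $\D$.
\item[(iii)] We have not changed the spin sector, the radiation reaction or the waveform, and we have not implemented the model numerically. The next step is to tabulate $\D$ from the data of Ref.~\cite{Trestini} and to measure its effect on the phasing. A complete postadiabatic model will also need the $O(\nu)$ corrections to the radiation reaction in the same gauge.
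\end{enumerate}

\appendix

\section{Contributions that are smooth at the last stable orbit}
\label{app:reg}

Consider first a local term, the average of an analytic function of $(u,y,\Lambda)$. Its part that is odd in $y$ averages to zero. We expand the rest in $y^2$ and $\Lambda-\Lambda_c(u)$. Equation~\eqref{eq:ibp} turns a term $(\Lambda-\Lambda_c)^jy^{2n}$ into terms with $y^{2n+2}$ and $j-1$ or $j-2$ powers of $\Lambda-\Lambda_c$. Repeating this step removes all dependence on $\Lambda$, and only finitely many terms reach a given power of $y$. The only division is by $u^3(1-3u)$. The resulting $c_n$ are therefore analytic at $u=1/6$. By uniqueness, they are the ones given by Eq.~\eqref{eq:cn}. The term $T_r(E^2-1)$ in $\W$ is of this type.

Next we need the weights of the orbital quantities. Set $x=\lambda\xi$ and rescale time by $\lambda^{1/2}$ in the exact radial equation. The rescaled equation depends analytically on $\lambda$, and has a nondegenerate stable equilibrium at $\xi=1$, including for $\lambda=0$. It follows that $\Omega_r$ has weight $1/2$, that $\Omega_\varphi-6^{-3/2}$ has weight $1$, and that $\varphi-\Omega_\varphi t$ has weight $1/2$. The products of amplitudes in Eq.~\eqref{eq:modes} have nonnegative weight. Moreover $\omega-\omega_*$ has weight $1/2$, where $\omega_*=6^{-3/2}m$.

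Now fix $(\ell,m)$ and take the part of Eq.~\eqref{eq:modes} whose radial functions are analytic at $\omega_*$. For $m\ne0$ this is the whole term. Expand these functions in $\omega-\omega_*$, with a remainder of order $N$.

Each polynomial term has the form $\sum_k(\omega-\omega_*)^j\,\overline{F_k}\,\tilde F_k$. Here $F_k$ and $\tilde F_k$ are the Fourier coefficients of two functions, each equal to $e^{-im\varphi}$ times an analytic function of $(u,y,\Lambda)$. By Parseval's identity, the sum is the time average of $\overline F\,(i\,d/dt-\omega_*)^j\tilde F$. The phases cancel, and the geodesic equations eliminate the time derivatives. The polynomial terms are thus local.

The remainder has weight $N/2$, since only finitely many $k$ occur at each order in $\Delta$. By Eq.~\eqref{eq:count}, it contributes $O(x^{N/2-3n-j})$ to the $j$th derivative of $c_n$. As $N$ is arbitrary, $c_n$ is smooth up to $x=0$.

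\section{The coefficients $b_n(s)$}
\label{app:b}

Equation~\eqref{eq:cubic} is solved by $x=-6\wp$, where $\wp$ is the Weierstrass function with $g_2=\lambda^2/3$. Let ${\sf q}$ be the square of the nome, and let $t=\max(x'^{\,2})/(2\lambda)^3$. The classical Fourier series of $\wp$ and the hypergeometric formula for its period~\cite{WW,BBG} give
\be
|x_k|=6\varpi^2\,\frac{k\,{\sf q}^{k/2}}{1-{\sf q}^k}\quad(k>0),\qquad
\varpi=\frac{\sqrt{2\lambda}}{{\cal F}},\qquad
{\cal F}={}_2F_1\!\left(\tfrac16,\tfrac56;1;3t\right).
\ee
The nome follows from ${\cal F}^4=1+240\sum_{k\ge1}k^3{\sf q}^k/(1-{\sf q}^k)$. Explicitly,
\be
{\cal F}=1+\frac{5}{12}t+\frac{385}{576}t^2+\dots,\qquad
{\sf q}=\frac{t}{144}\left(1+\frac{13}{6}t+\frac{2989}{576}t^2+\dots\right).
\ee
Therefore $S_s/\varpi=(2\lambda)^{s+3/2}\sum_k\chi_kt^k$, where
\be
\sum_{k\ge1}\chi_k\,t^k=72\,{\cal F}^{-2s-3}\sum_{k\ge1}\frac{k^{2s+2}\,{\sf q}^k}{(1-{\sf q}^k)^2}.
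\ee
The first coefficients are
\be
\chi_1=\frac12,\qquad \chi_2=\frac{67}{144}-\frac{5s}{12}+\frac{4^s}{72},\qquad
\chi_3=\frac{3595}{4608}-\frac{1675s}{1728}+\frac{25s^2}{144}+\frac{37-10s}{864}\,4^s+\frac{9^s}{4608}.
\ee
Near the LSO, with $\xi=\lambda/x$, Eq.~\eqref{eq:cn} becomes
\be
\label{eq:bformula}
b_n=\frac{4^n\,n!}{(2n)!}\sum_{j=0}^{n-1}\frac{(-1)^j\,(n-j)!}{j!}\,\chi_{n-j}\,
\frac{d^{2j}}{d\xi^{2j}}\left[\xi^{\,s+5/2-3(n-j)}\left(\frac{3}{1+2\xi}\right)^{j+1/2}\right]_{\xi=1}.
\ee
This gives $b_1=1$ and
\begin{align}
b_2&=\frac{4^s-4}{27}-\frac29\,(s-1)(3s-4),\\
b_3&=\frac{9^s}{1440}-\frac{6s^2-45s+91}{405}\,4^s+\frac{2s^4}{15}-\frac{68s^3}{45}+\frac{151s^2}{27}-\frac{4199s}{540}+\frac{52727}{12960}.
\end{align}
Their derivatives at $s=3$ yield Eqs.~\eqref{eq:q4LSO} and \eqref{eq:q6LSO}.

For integer $s$, $S_s$ is the mean square of the $s$th derivative of $x$, which gives an independent check. Integration by parts yields
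\be
S_1=\langle x'^{\,2}\rangle,\quad S_2=\langle2x\,x'^{\,2}\rangle,\quad S_3=\langle4x^2x'^{\,2}\rangle,\quad S_4=\langle8x^3x'^{\,2}+4x'^{\,4}\rangle .
\ee
These require $b_2=0,0,0,4$ and $b_3=0,0,0,0$ at $s=1,2,3,4$. The expressions above take exactly these values.

Finally, Eq.~\eqref{eq:bformula} shows that $db_n/ds|_{s=3}=r_0+\sum_{k=2}^nr_k\log k$, with rational $r_0$ and $r_k$. The term $n^{2s}$ occurs only in $\chi_n$, which gives
\be
r_n=\frac{4^n\,(n!)^2}{(2n)!}\,\frac{n^8}{144^{\,n-1}}>0 .
\ee
If $n$ is prime, $\prod_kk^{r_k}$ is then an algebraic number different from $1$. Its logarithm is transcendental by the Hermite--Lindemann theorem, so it cannot equal $-r_0$. The leading coefficient in Eq.~\eqref{eq:qLSO} is therefore nonzero.

\end{document}
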